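\documentclass[aps,pra,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spin Wave Storage at Full Multimode Capacity with Weak Control Fields\\ in Atomic Frequency Comb Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quantum memory based on an atomic frequency comb, the control pulse that creates the spin wave is normally placed between the last input mode and the first echo. A weak control pulse must be long, and therefore costs modes. Here we show that this trade-off can be removed. The control frequency is swept slowly across the comb, and a train of time bins is sent during the sweep with a carrier that follows it. We solve this protocol at finite optical depth and finesse, without an adiabatic approximation. For any Rabi frequency $\Omega$ it stores one mode per comb tooth, apart from guard intervals whose cost is independent of the comb bandwidth. The efficiency is that of the two-level echo multiplied by the square of the Landau--Zener probability $\eta$. The Rabi frequency only sets the rate at which modes are accepted, $\Omega^2T/[4\ln(1/(1-\eta))]$ for an echo time $T$. We prove that no control field achieves a higher rate on the first echo.
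\end{abstract}

\maketitle

\section{Introduction}

A quantum repeater spends most of its time waiting for heralding signals. Its rate grows in proportion to the number of photonic modes that its memories can hold during this wait \cite{Simon07,Sangouard11}. Memories based on an atomic frequency comb (AFC) are well suited to this task, because their capacity is set by the number of comb teeth rather than by the optical depth \cite{Afzelius09}. For long storage and on-demand read-out, however, two control pulses must move the excitation to a spin transition and back. The optical transitions of rare-earth ions are weak, and the available Rabi frequency then limits the capacity.

This limitation was analyzed by Min\'a\v{r} {\it et al.} \cite{Minar10}. They showed that two identical chirped pulses need much less intensity than $\pi$-pulses, found that the longer pulses reduce the number of modes, and asked whether chirped pulses are optimal. The pulses have since been shortened by giving them a flat top \cite{Tian11,Jobez16}, which led to the capacity formula now in use \cite{Ortu22}. Recent proposals raise the intensity in the crystal, by recycling the beam into several simultaneous chirps \cite{Li26} or by confining it in a waveguide \cite{Chan26}. Stark pulses can also postpone the echo, at the cost of a longer stay in the excited state \cite{Alqedra22}. In all these schemes the signal comes first and the control second. For a given intensity and a given time in the excited state, the number of modes is then bounded, however many teeth the comb has.

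Here we abandon this ordering. The signal enters while a slow linear chirp is running, and its carrier follows the chirp. We prove that the full capacity of the comb is then available at any Rabi frequency, and that the rate of storage is the highest possible on the first echo. The protocol has two costs: the signal must be frequency modulated, or the atoms Stark shifted, and the train must be spread over a longer time. A longer train is natural in a repeater, whose waiting time far exceeds the echo time.

Several ingredients come from earlier work. Filling fresh atoms as time goes on is the idea behind sequentially addressed memory arrays \cite{Mneimneh26}, and a comb can also be divided into spectral channels \cite{Sinclair14,Yang18,Ortu22}. Our protocol can be seen as the continuous limit of writing such channels in turn, in which the dead time of each channel disappears. Frequency sweeps have been proposed for storage in homogeneous lines \cite{Clark12,Kaviani13}. Our equations reduce to those of the gradient echo memory \cite{Hetet08}, whose analytic solution is known \cite{Longdell08,Zhang16}. To our knowledge, this reduction of an AFC memory, the resulting capacity and its optimality are new.

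Section \ref{sec:principle} recalls the origin of the trade-off and gives the idea of the protocol. Section \ref{sec:protocol} contains the solution and the proof of optimality. Section \ref{sec:examples} evaluates the results for rare-earth doped crystals, and Section \ref{sec:conclusion} concludes.

\section{AFC principle}
\label{sec:principle}

Consider atoms with a ground state $|g\rangle$, an excited state $|e\rangle$ and an empty spin state $|s\rangle$. The $|g\rangle$-$|e\rangle$ line is shaped into a comb of period $\Delta$. An absorbed photon is re-emitted once the excitation has spent the time $T=2\pi/\Delta$ in $|e\rangle$. A band $\Gamma$ contains
\begin{equation}
N_{\rm peak}=\Gamma/\Delta=\Gamma T/2\pi
\end{equation}
teeth. This is also the number of orthogonal modes of bandwidth $\Gamma$ that fit into the time $T$. We count modes in this way throughout. The Gaussian pulses of Refs.~\cite{Minar10} and \cite{Ortu22} use 6 and 2.5 teeth per mode, respectively.

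In the usual sequential protocol, a control pulse $\Omega_c(t)$ of duration $T_c$ follows the signal and must end before the first echo. This leaves the time $T-T_c$ for the signal. The pulse transfers an atom of detuning $\delta$ from $|e\rangle$ to $|s\rangle$ with some probability $w(\delta)$. The trace formula of the Zakharov--Shabat problem \cite{Faddeev87,Epstein04} gives, for any pulse shape,
\begin{equation}
-\int d\delta\,\ln[1-w(\delta)]\le\frac{\pi}{2}\int dt\,|\Omega_c(t)|^2 .
\end{equation}
Suppose that $|\Omega_c|\le\Omega$ and that $w$ has mean $\eta$ over the band. Put
\begin{equation}
L=\ln\frac{1}{1-\eta}.
\end{equation}
By convexity $T_c\ge2\Gamma L/(\pi\Omega^2)$, so that
\begin{equation}
\label{seq}
N_{\rm seq}\le\frac{\Gamma}{2\pi}\left(T-\frac{2\Gamma L}{\pi\Omega^2}\right)\le\frac{\Omega^2T^2}{16L}.
\end{equation}
The middle expression is the formula of Ref.~\cite{Ortu22} for an ideal flat-top chirp. No change of pulse shape can therefore remove the trade-off.

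The way out is to note that a chirp reaches different atoms at different times. Let the control be resonant with $\delta=rt$ at time $t$. Light arriving at time $t$ with detuning $rt+\omega$ is absorbed by atoms that the control will reach after a delay $\omega/r$. The transfer precedes the echo if
\begin{equation}
0<\omega<B,\qquad B=rT .
\end{equation}
This condition does not involve $t$. A signal of bandwidth $B$ that stays just ahead of the control can thus be stored for as long as the sweep lasts, and the control does not return to the atoms that it has already transferred. A sweep of duration $T_c$ covers $\Gamma=rT_c$ and accepts $BT_c/2\pi=N_{\rm peak}$ modes, whatever the value of $r$.

This picture leaves several points open. The control now acts on the atoms while they absorb and emit, the train overlaps its own echoes, and the edges of the band $B$ could be blurred. We now treat the problem in full.

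\section{AFC protocol with a swept signal}
\label{sec:protocol}

\subsection{Notations}

We use the standard linear model \cite{Afzelius09}, with a uniform control field and no spin dephasing. Let $E(z,t)$ be the weak signal at position $z\in[0,1]$, and let $P$ and $S$ be the optical and spin coherences of the atoms of detuning $\delta$. In the co-moving frame,
\begin{equation}
\label{MB}
\partial_tP=-\Big(\frac1{T_2}+i\delta\Big)P+iE+\frac i2\Omega_cS,\qquad
\partial_tS=\frac i2\Omega_c^*P,\qquad
\partial_zE=\frac{id}{2\pi}\int d\delta\,n(\delta)P .
\end{equation}
Here $T_2<\infty$ is the optical coherence time and $d$ is the mean optical depth. The comb $n(\delta)=\sum_mc_me^{im\delta T}\ge0$ has mean $c_0=1$ and arbitrary tooth shape \cite{Bonarota10}. As usual, it is taken to extend beyond the frequencies in use.

A counter-propagating control pulse, delayed by $T_s$, reads the memory in the backward direction. During read-out $\partial_z$ changes sign, and the initial state is the stored spin wave. Times at read-out are counted from the start of this second pulse. Our Fourier convention is $\hat f(\omega)=(2\pi)^{-1/2}\int dt\,f(t)e^{i\omega t}$, and $\|\cdot\|$ is the $L^2$ norm.

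It is convenient to replace $\delta$ by its conjugate variable $a$,
\begin{equation}
(p,s)(a,t)=\frac{e^{a/T_2}}{2\pi i}\int d\delta\,(P,S)\,e^{i\delta a}.
\end{equation}
Both functions vanish for $a<0$. For $a>0$ the atomic equations become
\begin{equation}
\label{line}
(\partial_t+\partial_a)p=\frac i2\Omega_cs,\qquad\partial_ts=\frac i2\Omega_c^*p,\qquad p(0,t)=E(t).
\end{equation}
Thus $a$ is the age of the excitation, that is, the time that it has spent in $|e\rangle$. The field equation becomes
\begin{equation}
\label{field}
\partial_zE=-d\Big[\frac E2+\sum_{m\ge1}c_me^{-mT/T_2}\,p(mT,t)\Big],
\end{equation}
where $E/2$ is the mean of the two limits of $p$ at $a=0$. Any solution of the differential equations (\ref{line}) satisfies
\begin{equation}
\label{energy}
\frac{d}{dt}\int_0^{a_0}da\,(|p|^2+|s|^2)=|p(0,t)|^2-|p(a_0,t)|^2 .
\end{equation}

\subsection{Arbitrary control pulses}

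Four linear maps describe Eqs.~(\ref{line}) on the interval $0<a<T$. During writing, an input $E$ produces the output $p(T,\cdot)=UE$ and leaves the spin wave $KE$. During reading, an input $E$ and an initial spin wave $s$ produce $p(T,\cdot)=VE+Rs$. By Eq.~(\ref{energy}), $U$, $K$, $V$ and $R$ have norm at most one.

Equations (\ref{line}) do not depend explicitly on $a$. During writing we therefore have $p(mT,\cdot)=U^mE$, and the interval $kT<a<(k+1)T$ receives the spin wave $KU^kE$. Define
\begin{equation}
G(x)=\frac12+\sum_{m\ge1}c_me^{-mT/T_2}x^m .
\end{equation}
By Eq.~(\ref{field}), the field at depth $z$ during writing is $E_w(z)=e^{-dzG(U)}E_{\rm in}$. During reading,
\begin{equation}
p(mT,\cdot)=V^mE+\sum_{k=0}^{m-1}V^{m-1-k}RKU^kE_w(z).
\end{equation}
We insert this into the backward version of Eq.~(\ref{field}) and integrate from $z=1$, where the field is zero, to $z=0$. This gives
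\begin{equation}
\label{series}
E_{\rm out}=\sum_{l,k\ge0}A_{lk}\,V^lRKU^kE_{\rm in},
\end{equation}
with
\begin{equation}
\sum_{l,k\ge0}A_{lk}x^ly^k=-d\,\frac{G(x)-G(y)}{x-y}\int_0^1dz\,e^{-dz[G(x)+G(y)]}.
\end{equation}
Since $|c_m|\le1$, this function is analytic for $|x|,|y|<e^{T/T_2}$. Hence $A_{lk}$ decays exponentially with $l+k$.

Equation (\ref{series}) holds for any timing of signal and control. In the term $(l,k)$ the excitation spends the time $(l+k+1)T$ in $|e\rangle$. We call the term $A_{00}RKE_{\rm in}$ the first echo. Its coefficient is
\begin{equation}
A_{00}=-c_1e^{-T/T_2}(1-e^{-d}),
\end{equation}
and $\eta_{\rm echo}=|A_{00}|^2$ is the usual backward AFC efficiency for perfect control pulses \cite{Afzelius09}.

\subsection{Linearly chirped pulses}

We now take both control pulses equal to
\begin{equation}
\Omega_c(t)=\Omega\,e^{-irt^2/2}\quad\text{for }0\le t\le T_c ,
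\end{equation}
and zero otherwise. We put
\begin{equation}
B=rT,\qquad\beta=\frac{\Omega^2}{4r},\qquad\eta=1-e^{-2\pi\beta}.
\end{equation}
Thus $\eta$ is the Landau--Zener probability and $L=2\pi\beta$.

Let $\phi(t)$ be a pulse whose spectrum is smooth and compactly supported in $(0,B)$, and whose translates by multiples of $\tau$ are orthonormal. The last condition reads $\sum_k|\hat\phi(\omega+2\pi k/\tau)|^2=\tau/2\pi$, and can be met for any $\tau>2\pi/B$. We use all the time bins $t_j=j\tau$ in $[t_g,T_c-t_g]$, where $t_g\ge\tau$ is a guard time. The input is
\begin{equation}
\label{input}
E_{\rm in}(t)=e^{-irt^2/2}\,u(t),\qquad u(t)=\sum_j\alpha_j\phi(t-t_j),\qquad\sum_j|\alpha_j|^2=1 .
\end{equation}
At the output we remove the chirp and apply a filter $\Pi$ that transmits the band $(0,B)$.

\medskip\noindent{\bf Result 1.} {\it For every $\Omega>0$, $r>0$ and every set of amplitudes $\alpha_j$,
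\begin{equation}
\label{main}
\Big\|\,\Pi\big[e^{ir(t-T)^2/2}E_{\rm out}\big]+A_{00}\,\eta\sum_j\alpha_je^{i\theta_j}\psi(t-t_j-T)\Big\|\le C\,\frac{T+\tau}{t_g},
\end{equation}
where
\begin{equation}
\label{phases}
\hat\psi(\omega)=\Big(\frac{B-\omega}{\omega}\Big)^{i\beta}\hat\phi(\omega),\qquad\theta_j=\beta\ln\frac{t_j}{T_c-t_j}.
\end{equation}
The constant $C$ depends only on $\beta$, on the comb parameters $d$, $T/T_2$ and $c_m$, and on $\phi$ and $\tau$ expressed in units of $1/B$. It is independent of $T_c$ and, at fixed $\beta$, of $\Omega$.}

\medskip
Since $|\hat\psi|=|\hat\phi|$, the output pulses are orthonormal. Up to the stated error, the bins come out in their original order, with known phases, no cross-talk and the common efficiency $\eta_{\rm echo}\eta^2$.

An error $\epsilon\le C$ is obtained with $t_g=C(T+\tau)/\epsilon$. Using $T/\tau\le BT/2\pi=\Omega^2T^2/4L$, the number of bins then satisfies
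\begin{equation}
\label{count}
N\ge\frac{2\pi}{B\tau}\,N_{\rm peak}-\frac{2C}{\epsilon}\Big(1+\frac{\Omega^2T^2}{4L}\Big)-1,
\end{equation}
where $N_{\rm peak}=rT_c/\Delta$ is the number of teeth swept. The factor $2\pi/B\tau$ can be chosen as close to one as desired. The remaining loss is independent of the comb bandwidth and decreases when the control is made weaker. In Eq.~(\ref{seq}), by contrast, the loss grows as $\Gamma^2/\Omega^2$.

The chirp of the signal can be replaced by a uniform Stark ramp that shifts $|e\rangle$ by $-rt$. Multiplying $P$, $E$ and $\Omega_c$ by $e^{irt^2/2}$ in Eqs.~(\ref{MB}) shows that the two situations are equivalent. The control is then monochromatic, the input is an ordinary train of time bins, and the output carrier is lowered by $B$.

Let us now prove Result 1. We first solve the equations for a sweep that never stops, and then control the effect of its two ends.

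\medskip\noindent{\it Endless sweep.} The substitution
\begin{equation}
\label{gauge}
p=e^{-ir(t-a)^2/2}X,\qquad s=e^{ira(t-a/2)}Y
\end{equation}
turns Eqs.~(\ref{line}) into
\begin{equation}
\label{gem}
(\partial_t+\partial_a)X=\frac{i\Omega}2Y,\qquad(\partial_t+ira)Y=\frac{i\Omega}2X .
\end{equation}
These are the equations of a gradient echo memory of length $T$ and gradient $r$, with the age in the role of position. Let $\hat f=\omega^{-i\beta}\hat u$. As in Ref.~\cite{Longdell08}, they are solved by complex powers:
\begin{align}
X^\pm(a,t)&=\int\frac{d\omega}{\sqrt{2\pi}}\,\hat f(\omega)\,e^{-i\omega(t-a)}(\omega-ra\pm i0)^{i\beta},\label{Xpm}\\
Y^\pm(a,t)&=-\frac\Omega2\int\frac{d\omega}{\sqrt{2\pi}}\,\hat f(\omega)\,e^{-i\omega(t-a)}(\omega-ra\pm i0)^{i\beta-1}.
\end{align}
One checks this by differentiation, using $r\beta=\Omega^2/4$. Both solutions have the input $X^\pm(0,t)=u(t)$.

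For $\xi<0$ we have $(\xi\pm i0)^{i\beta}=e^{\mp\pi\beta}|\xi|^{i\beta}$. The difference of the two solutions therefore has no input, and its output at $a=mT$, $m\ge1$, is
\begin{equation}
\label{diff}
(X^--X^+)(mT,t)=2\sinh(\pi\beta)\sum_j\alpha_j\psi_m(t-t_j-mT),\qquad\hat\psi_m=\Big(\frac{mB-\omega}{\omega}\Big)^{i\beta}\hat\phi .
\end{equation}
The $+$ solution will describe writing, and this difference will describe reading.

We also need $Y^\pm$ in the time domain. Let $\Gamma_E$ be Euler's gamma function, and let $[\sigma]_+^{-i\beta}$ equal $\sigma^{-i\beta}$ for $\sigma>0$ and zero otherwise. From
\begin{equation}
(\xi\pm i0)^{i\beta-1}=\frac{\mp i\,e^{\mp\pi\beta/2}}{\Gamma_E(1-i\beta)}\int_0^\infty d\sigma\,\sigma^{-i\beta}e^{\pm i\xi\sigma}
\end{equation}
we obtain
\begin{equation}
\label{Ytime}
Y^\pm(a,t)=\kappa_\pm e^{-ira(t-a)}\int dt'\,[\pm(t-a-t')]_+^{-i\beta}e^{irat'}f(t'),\qquad\kappa_\pm=\frac{\pm i\Omega\,e^{\mp\pi\beta/2}}{2\Gamma_E(1-i\beta)}.
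\end{equation}
Here $f(t)=\sum_j\alpha_jf_0(t-t_j)$ with $\hat f_0=\omega^{-i\beta}\hat\phi$. By Eq.~(\ref{gem}), $X^\pm$ is given by the same expression, with the integral replaced by $2/(i\Omega)$ times its derivative with respect to $t$.

\medskip\noindent{\it Ends of the sweep.} For the rest of the proof we take $1/B$ as the unit of time. Then $r=1/T$, $\tau>2\pi$ is a fixed number, and $\sqrt T|\kappa_\pm|$ and $|\kappa_\pm|/\Omega$ depend only on $\beta$. Put $\varepsilon=(T+\tau)/t_g$ and fix an integer $m\ge1$ with $mT\le t_g/4$. We write $O_m$ for any term of norm at most $Cm^{5/2}\varepsilon$, where $C$ may change from line to line. Functions of $a$ are considered on $(0,mT)$.

We claim that, at $t=0$ and at $t=T_c$,
\begin{equation}
\label{ends}
X^\pm=O_m,\qquad Y^\pm=\sqrt{2\pi}\,\kappa_\pm e^{-ira(t-a)}\hat f_0(ra)\sum_j\alpha_j[\pm(t-t_j)]_+^{-i\beta}e^{irat_j}+O_m .
\end{equation}
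The explicit term is what Eq.~(\ref{Ytime}) gives if $t-a-t'$ is replaced by $t-t_j$ in the contribution of bin $j$.

To estimate the error, let $D_j=\min(t_j,T_c-t_j)\ge t_g$. Split $f_0(q)$, for bin $j$, with a smooth cutoff $\chi(q/D_j)$ that equals one for $|q|\le D_j/8$ and zero for $|q|\ge D_j/4$.

Consider first the outer parts. Since $\hat f_0$ is smooth and compactly supported, they and their derivatives have $L^1$ norm $O(D_j^{-2})$. Moreover,
\begin{equation}
\label{tails}
\sum_j|\alpha_j|D_j^{-2}\le\Big(\sum_jD_j^{-4}\Big)^{1/2}\le C/t_g .
\end{equation}
The power in Eq.~(\ref{Ytime}) has modulus at most one. For $X^\pm$ we move the derivative onto $e^{irat'}f(t')$, which costs a factor of order $m$. The outer parts thus contribute $O_m$.

Consider next the inner parts, and put $\xi=ra\in(0,m)$. Apart from the prefactor in Eq.~(\ref{Ytime}), the error in $Y^\pm$ is $\sum_j\alpha_je^{i\xi t_j}h_j(\xi)$, where
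\begin{equation}
h_j(\xi)=\int dq\,\Big\{[\pm(t-t_j-\xi T-q)]_+^{-i\beta}-[\pm(t-t_j)]_+^{-i\beta}\Big\}e^{i\xi q}\chi(q/D_j)f_0(q).
\end{equation}
In this integral $|\xi T+q|\le|t-t_j|/2$, so the two arguments have the same sign and stay away from zero. It follows that $|h_j|$ and $|h_j'|$ are at most $C(1+mT)/t_g\le Cm\varepsilon$.

Since $t_j=j\tau$, Parseval's identity gives $\|\sum_jb_je^{i\xi t_j}\|^2\le(m+1)\sum_j|b_j|^2$ on $0<\xi<m$. Writing $h_j(\xi)=h_j(0)+\int_0^\xi h_j'$ and using the triangle inequality, we find
\begin{equation}
\Big\|\sum_j\alpha_je^{i\xi t_j}h_j(\xi)\Big\|\le\sqrt{m+1}\,\big(\sup|h_j(0)|+m\sup|h_j'|\big)\le Cm^{5/2}\varepsilon .
\end{equation}
Returning from $\xi$ to $a$ multiplies norms by $\sqrt T$, which is compensated by $\kappa_\pm$. For $X^\pm$ the curly bracket is replaced by the $t$-derivative of its first term. Then $h_j$ and $h_j'$ are $O(1/t_g)$, and the same estimate applies because $\sqrt T/t_g\le\varepsilon$. This proves Eq.~(\ref{ends}).

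\medskip\noindent{\it Writing.} Compare the true solution with the $+$ solution for $0\le t\le T_c$. They have the same input. At $t=0$ the true solution has $s=0$ and $p(a,0)=E_{\rm in}(-a)$, which is $O_m$ by Eq.~(\ref{tails}). The $+$ solution is also $O_m$ at $t=0$, by Eq.~(\ref{ends}). Equation (\ref{energy}), applied to their difference, shows that they agree to within $O_m$ at $t=T_c$.

Now $\hat f_0(ra)$ vanishes for $a>T$. The spin wave is therefore confined to the first interval, in the sense that
\begin{equation}
\label{E1}
\|KU^kE_{\rm in}\|\le C(k+1)^{5/2}\varepsilon\qquad(k\ge1).
\end{equation}

\medskip\noindent{\it Reading.} The field $V^{m-1}RKE_{\rm in}$ is the output at $a=mT$ when there is no input and the initial spin wave is $KE_{\rm in}$ on $(0,T)$ and zero elsewhere. By Eqs.~(\ref{gauge}) and (\ref{ends}), this initial state is $X=0$ and
\begin{equation}
Y(a,0)=\sqrt{2\pi}\,\kappa_+e^{ira^2}\hat f_0(ra)\sum_j\alpha_j(T_c-t_j)^{-i\beta}e^{irat_j}+O_m .
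\end{equation}
Since $\kappa_+/\kappa_-=-e^{-\pi\beta}$, this is, to within $O_m$, the initial state of the solution $(X^--X^+,Y^--Y^+)$ built with the amplitudes
\begin{equation}
\alpha_j'=-e^{-\pi\beta}e^{i\theta_j}\alpha_j .
\end{equation}
That solution also has no input. By Eq.~(\ref{energy}), the two outputs differ by $O_m$ on $[0,T_c]$, and the two states differ by $O_m$ at $t=T_c$.

Outside $[0,T_c]$ both outputs are $O_m$. For the true solution, the only light emitted there is the optical excitation present at $T_c$, which is $O_m$ by Eq.~(\ref{ends}). For the other solution we use Eq.~(\ref{tails}), noting that each derivative of $\hat\psi_m$ is bounded uniformly in $m$. With Eq.~(\ref{diff}) and $2e^{-\pi\beta}\sinh\pi\beta=\eta$, we obtain
\begin{equation}
\label{E2}
V^{m-1}RKE_{\rm in}=-\eta\,e^{-ir(t-mT)^2/2}\sum_j\alpha_je^{i\theta_j}\psi_m(t-t_j-mT)+O_m .
\end{equation}

We assumed $mT\le t_g/4$, with $m=k+1$ in Eq.~(\ref{E1}). In the opposite case $m\varepsilon>1/4$, and Eqs.~(\ref{E1}) and (\ref{E2}) hold trivially because all the terms have norm at most one.

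We finally insert these two equations into Eq.~(\ref{series}). The errors sum to $O(\varepsilon)$, since $A_{lk}$ decays exponentially. After multiplication by $e^{ir(t-T)^2/2}$, the explicit term in Eq.~(\ref{E2}) occupies the band $(0,B)$ lowered by $(m-1)B$. The filter therefore keeps only $m=1$, and Eq.~(\ref{main}) follows. $\square$

\medskip
The last step explains why the train may be longer than $T$. Later echoes do overlap the signal in time, but each of them falls in its own frequency band.

\subsection{Optimality}

For a long sweep, and for $\tau$ close to $2\pi/B$, the protocol stores modes at the rate
\begin{equation}
\label{rate}
\frac{N}{T_c}\simeq\frac{B}{2\pi}=\frac{\Omega^2T}{4L}.
\end{equation}
Let us show that no other choice of control pulses and input modes does better on the first echo.

\medskip\noindent{\bf Result 2.} {\it Let the write and read pulses be arbitrary, each with $\int|\Omega_c|^2dt\le\mathcal E$. Suppose that the first echo has efficiency at least $\eta_{\rm echo}\eta^2$ for every signal in an $N$-dimensional space, that is, $\|RKE\|\ge\eta\|E\|$ on this space. Then
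\begin{equation}
\label{bound}
N\le\frac{\mathcal E\,T}{4L},\qquad L=\ln\frac1{1-\eta}.
\end{equation}
In particular, $N\le\Omega^2TT_c/4L$ for pulses of peak Rabi frequency $\Omega$ and duration $T_c$.}

\medskip
To prove this, send $N$ orthonormal inputs into Eqs.~(\ref{line}). Let $p_n(a,t)$ be the solutions, and let $s_n(a)=\frac i2\int dt\,\Omega_c^*p_n$ be the final spin waves. Define the Gram matrix $M_{mn}(a)=\int dt\,p_m^*p_n$. The polarized form of Eq.~(\ref{energy}) gives
\begin{equation}
M_{mn}(a)=\delta_{mn}-\int_0^ada'\,s_m^*s_n .
\end{equation}
As long as $M$ is invertible,
\begin{equation}
\frac{d}{da}\ln\det M=-\sum_{m,n}s_n(M^{-1})_{nm}s_m^*=-\frac14\|Q_a\Omega_c\|^2\ge-\frac{\mathcal E}4,
\end{equation}
where $Q_a$ is the orthogonal projector onto the span of the functions $p_n(a,\cdot)$. Hence $M$ remains invertible and $\det M(T)\ge e^{-\mathcal ET/4}$. If $w_1,\dots,w_N$ are the squared singular values of $K$ on the chosen space, this reads
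\begin{equation}
\label{det}
\prod_{n=1}^N(1-w_n)\ge e^{-\mathcal ET/4}.
\end{equation}

The same inequality holds for $R^\dagger$ on any $N$-dimensional space. Indeed, by Eq.~(\ref{energy}), $R^\dagger$ is obtained by solving Eqs.~(\ref{line}) backward in time with $p(T,\cdot)$ prescribed. The substitution $(a,t)\to(T-a,-t)$ turns this into writing with the pulse $-\Omega_c(-t)$.

Now $K$ maps the signal space onto an $N$-dimensional space of spin waves, and $R$ maps the latter onto an $N$-dimensional space of outputs. The moduli of the two determinants have a product of at least $\eta^N$. One of them is therefore at least $\eta^{N/2}$. It follows that $\prod_nw_n\ge\eta^N$, either for $K$ on the signal space or for $R^\dagger$ on the output space. (In the second case, dropping the projection onto the space of spin waves can only increase the singular values.)

By the inequality of arithmetic and geometric means, the mean of the $w_n$ is at least $\eta$. By the same inequality, $\prod_n(1-w_n)\le(1-\eta)^N$. Comparison with Eq.~(\ref{det}) gives Eq.~(\ref{bound}). $\square$

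\medskip
By Eq.~(\ref{E2}) with $m=1$, the swept protocol attains this bound for long trains, including its constant. In this sense the question of Ref.~\cite{Minar10} has a positive answer: a linear chirp is optimal, provided that the signal is placed along it. The bound also covers any uniform Stark modulation, which amounts to a common phase modulation of signal and control. It does not cover schemes that keep the excitation in $|e\rangle$ for longer than $T$.

\section{Numerical examples}
\label{sec:examples}

\subsection{Multimode capacity}

The numbers below are evaluations of the preceding formulas, not simulations. We have not evaluated the constant $C$. The capacities of the swept protocol are therefore leading-order values, from which the guard intervals must be subtracted.

Consider the Eu:Y$_2$SiO$_5$ comb of Ref.~\cite{Minar10}, with $\Gamma=2\pi\times12$~MHz, $T=50~\mu$s and $N_{\rm peak}=600$. The target there is an overall efficiency of $80\%$ with $\eta_{\rm echo}=90\%$, which gives $L=2.86$. Nearly the full capacity was found to require $\Omega=2\pi\times5$~MHz. By Eq.~(\ref{seq}), even the best sequential pulse needs $2\pi\times0.83$~MHz to retain $90\%$ of the modes. Table~\ref{tab} shows what happens at much lower intensities.

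\begin{table}[h]
\caption{\label{tab}Europium comb with 600 teeth. The second column is the limit (\ref{seq}) for any sequential pulse. The other columns refer to the swept protocol. Each interval $T$ of guard time costs $BT/2\pi$ modes.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Omega/2\pi$ (kHz) & $N_{\rm seq}$ at most & $B/2\pi$ (MHz) & $T_c$ (ms) & $BT_c/2\pi$ & $BT/2\pi$\\
\hline
100 & 21 & 1.7 & 0.35 & 600 & 86\\
50 & 5 & 0.43 & 1.4 & 600 & 22\\
25 & 1 & 0.11 & 5.6 & 600 & 5.4
\end{tabular}
\end{ruledtabular}
\end{table}

At leading order, the gain over the best sequential protocol with the same Rabi frequency is at least $4T_c/T$. The values of $T_c$ in the table are comparable to the communication time of a repeater link.

Broadband combs benefit in the same way. For $^{171}$Yb:Y$_2$SiO$_5$, Ref.~\cite{Chan26} quotes $\Gamma=2\pi\times100$~MHz, $T=5~\mu$s and $\Omega=2\pi\times2$~MHz. With $\eta=0.9$, sequential pulses are limited to 107 of the 500 modes. With one sixteenth of that intensity, the swept protocol covers all 500 teeth in $93~\mu$s, and each interval $T$ of guard time costs 27 modes.

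\subsection{Pulse shape and imperfections}

The phases (\ref{phases}) are light shifts that remain because the control is on during absorption and emission. The phases $\theta_j$ can be removed by the modulator that removes the chirp. The spectral phase is the same for all bins and can be removed by a fixed all-pass filter. It is small even without correction. For a flat spectrum filling the whole band, its variance after subtraction of the best pure delay is $(\pi^2/3-3)\beta^2$. The squared overlap with the input shape is then at least $1-0.29\beta^2$, or $94\%$ in the europium example.

Spin inhomogeneous broadening matters for a long train. For atoms with a spin detuning $\nu$, one replaces $ra$ by $ra+\nu$ in Eq.~(\ref{gem}). If the spectrum of $\phi$ lies within $(\nu,B+\nu)$, the calculation of the first echo is unchanged except in two respects. The frequency $\omega$ becomes $\omega-\nu$ in the phase factor of $\hat\psi$, and all bins acquire the same phase $e^{-i\nu T_s}$. This phase is cancelled by two spin refocusing pulses separated by $T_s/2$ \cite{Jobez15}, which fit between the control pulses if $T_s\ge2T_c$. The spin linewidth should thus be small compared with $B$. Together with the spin coherence time, this sets the practical lower limit on the Rabi frequency.

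Two further requirements are stricter than in the sequential protocol. The light shifts are proportional to $\Omega^2$, so the control intensity should be uniform over the signal mode. The control is also present during read-out, so it must be rejected by spectral and spatial filtering alone. Noise caused by its off-resonant coupling to other transitions is not included in our model.

\section{Conclusion}
\label{sec:conclusion}

We have shown that weak control fields need not reduce the multimode capacity of an AFC spin-wave memory. When the signal follows a slow linear chirp, the memory stores one mode per tooth, up to guard intervals, with efficiency $\eta_{\rm echo}\eta^2$. The sequential limit $\Omega^2T^2/16L$ on the number of modes is replaced by a limit $\Omega^2T/4L$ on the number of modes per unit time. We proved that this rate is optimal for the first echo.

For the europium comb considered above, a Rabi frequency of $2\pi\times50$~kHz is enough to sweep all 600 teeth in 1.4~ms, whereas no sequential pulse of that strength stores more than five modes. The next steps are to determine the shortest guard intervals needed in practice and to measure the noise of a continuously driven read-out. It also remains open whether a control that overlaps the signal can exceed the sequential limit when neither the signal nor the atoms are modulated.

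\end{document}
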